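\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\N}{N}

\title{Asymptotic diameter of growing networks with clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic diameter and typical distance of a general class of growing networks, in which every step samples a few small subgraphs at random and glues a bounded graph onto them. The class contains the affine preferential attachment model as well as copying, friends-of-friends and triadic closure models, whose local limits are not trees. We prove that both quantities equal $(1/\log\nu+o(1))\log n$ with high probability, where $\nu$ is the exponential growth rate of the expected neighborhood size in the local weak limit. We also show that $\nu$ is finite exactly when an explicit matrix has spectral radius below $1/2$. No condition on the minimum degree is needed. As a special case we obtain a short new proof of the results of \cite{VZ25,DGLZ25} on preferential attachment.
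\end{abstract}

\section{Introduction}

Many models of growing networks share one pattern. At each step, a bounded number of small subgraphs, such as vertices, edges, or vertices together with their out-neighbors, are sampled uniformly from the current network, and some new vertices and edges are attached to them. Linking to an endpoint of a sampled edge gives preferential attachment. Linking to both endpoints closes a triangle. Linking to out-neighbors of a sampled vertex gives the copying and friends-of-friends mechanisms. We call any such process a \emph{motif attachment model} and write $G_n$ for the graph after $n$ steps.

Our main result identifies the distances in all these models under three conditions, which we call \emph{admissibility}. Informally, each kind of step has a limiting frequency, any two sampled subgraphs can be joined by further steps, and no vertex stays in a positive fraction of the samples. The precise formulation is in Section~\ref{sec-model}, together with the definition of the \emph{copying exponent} $\gamma\in[0,1)$, which is the spectral radius of an explicit finite matrix.

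\begin{theorem}\label{thm-main}
Let $(G_n)$ be an admissible motif attachment model. Then $G_n$ converges locally in probability to a rooted graph $(\G,o)$, and the limit
\begin{equation}\label{eq-nu}
\nu=\lim_{r\to\infty}\big(\E|\N_r(o)|\big)^{1/r}\in(1,\infty]
\end{equation}
exists, where $\N_r(o)$ is the $r$-neighborhood of $o$ in $\G$. If $u_n,v_n$ are independent uniform vertices of $G_n$, then, in probability as $n\to\infty$,
\[
\frac{\diam(G_n)}{\log n}\longrightarrow\frac1{\log\nu}
\qquad\text{and}\qquad
\frac{\dist_{G_n}(u_n,v_n)}{\log n}\longrightarrow\frac1{\log\nu}\,.
\]
Moreover, $\nu<\infty$ if and only if $\gamma<1/2$.
\end{theorem}

Here $1/\log\infty=0$. For example, take the copying model of \cite{KRR00} with $m\ge2$ links per vertex and copying probability $\theta<1$. Its diameter is $(1+o(1))\log_\nu n$ if $\theta<1/2$, and $o(\log n)$ otherwise. When the sampled subgraphs are cliques, Proposition~\ref{prop-formula} gives a combinatorial formula for $\nu$.

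\subsection{Background and related work}

Distances in growing networks have mainly been studied for the preferential attachment model of \cite{BA99}, in which each new vertex sends $m$ edges to old vertices chosen proportionally to their degree plus $\delta$. The tree case $m=1$ goes back to Pittel \cite{Pit94}. For $m\ge2$, distances are asymptotic to $\log n/\log\log n$ when $\delta=0$ \cite{BR04}, and of order $\log\log n$ with known constants when $\delta<0$ \cite{DMM12,CGH19}. For $\delta>0$ the order $\log n$ was established in \cite{DHH10}, and the constant was found only recently.

\begin{proposition}[\cite{VZ25,DGLZ25}]\label{prop-known}
In the preferential attachment model with $m\ge2$ and $\delta>0$, the typical distance and the diameter are both $(1+o(1))\log_\nu n$ with high probability, where
\begin{equation}\label{eq-nu-pa}
\nu=\frac2\delta\Big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\Big)\,.
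\end{equation}
\end{proposition}

The typical distance is due to van der Hofstad and Zhu \cite{VZ25}. They count paths using the P\'olya urn representation \cite{BBCS14} and an offspring operator whose spectral radius was computed in \cite{HHR23}. Du, Gong, Li and Zhu \cite{DGLZ25} deduced the diameter from this result by sprinkling. Both papers point toward a wider principle: the first discusses the universality of $\log_\nu n$, and the second expects its passage from typical distance to diameter to work in other models. Theorem~\ref{thm-main} establishes this principle for a general class of growth rules. We do not use Proposition~\ref{prop-known}.

Much less was known for other growth rules. Mehrabian \cite{Meh17} proved $O(\log n)$ upper bounds for many of them, including the copying model and directed scale-free graphs. He gave no lower bounds, and asked for a theory characterizing the evolving graphs with logarithmic diameter. Within our class, the diameter has order $\log n$ exactly when $\gamma<1/2$. To our knowledge, sharp constants were not available for growing networks that have both clustering and many long cycles. Networks grown by gluing blocks along a tree, as in \cite{DH19,Sen20}, belong to a different regime.

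For static models with independent edges or given degrees, the formula $\log_\nu n$ for the typical distance is classical \cite{HHM05,BJR07}. There, vertices of low degree give the diameter a strictly larger constant \cite{BJR07,FR07}. Theorem~\ref{thm-main} shows that this does not happen in admissible growing networks, even if most vertices arrive with a single edge.

The theorem has limits. It does not cover attachment weights that are nonlinear in the degree, unboundedly many samples per step, or moves from a uniform vertex to a uniform in-neighbor. For $\gamma\ge1/2$ it shows only that the diameter is $o(\log n)$.

\subsection{Proof strategy}

Although $G_n$ has many short cycles, the graph recording which step sampled from which earlier step is locally a tree. We work with this \emph{history diagram}, an analogue of the edge trees of \cite{Meh17}. We never count paths of $G_n$ to exponential precision. Instead, both bounds are derived from the definition \eqref{eq-nu}, using the ability of the growth rule to join two given places.

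For the lower bound, the difficulty is that a neighborhood may be small and still contain very old vertices, where collisions are likely. Suppose that an $r$-neighborhood in the local limit contains on average $\beta$ steps of rescaled time at most $x$. Two independent such steps are joined by later steps with intensity of order $1/x$. Hence $\beta^2/x$ is at most about the expected size of a $2r$-neighborhood, which gives $\beta\le\sqrt x\,\nu^{r+o(r)}$. This bound controls the sum of $t^{-1/2}$ over the steps $t$ met in an exploration of $G_n$, and that sum controls all collisions. (The weight $t^{-1/2}$ is familiar from the path estimates in \cite{BR04,DHH10}.)

For the upper bound, we take from \cite{DGLZ25} the idea of treating late steps as a sprinkling. There it is applied to a known typical distance. Here we iterate it and obtain the typical distance as well. The second half of the process supplies $\Omega(n)$ independent uniform shortcuts. Alternating these with $r$-neighborhoods in the first half multiplies the size of a set by $\nu^{r-o(r)}$ at the cost of distance $r+O(1)$. This can be started from every vertex, because every vertex is within distance $o(\log n)$ of many old steps.

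\subsection{Precise model definition and notation}\label{sec-model}

Fix a finite set $\mathcal A$ of \emph{types} and, for each $a\in\mathcal A$, a finite connected graph $\Gamma_a$, its \emph{motif}. A \emph{record} of type $a$ in a graph $G$ is a map $V(\Gamma_a)\to V(G)$ that sends adjacent vertices to equal or adjacent vertices. A \emph{move} $\mu$ is a finite connected graph $K_\mu$ with two nonempty finite lists of injective records, its \emph{inputs} and its \emph{outputs}, such that different inputs have disjoint images. A vertex of $K_\mu$ that lies in no input is \emph{new}. A move with a new vertex is \emph{fertile}.

\begin{definition}[Motif attachment model]
Fix a finite set of moves, a deterministic sequence $\mu_1,\mu_2,\dots$ from this set, and a finite connected graph $G_0$ with a finite list of records containing every type. The graph $G_t$ is obtained from $G_{t-1}$ as follows.
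\begin{itemize}
\item For each input of $\mu_t$, independently choose a uniform record of the same type from the list.
\item Add a copy $K_t$ of $K_{\mu_t}$, and identify each of its inputs, vertex by vertex, with the chosen record.
\item Append the outputs of $K_t$ to the list.
\end{itemize}
Loops and multiplicities of edges are ignored.
\end{definition}

A \emph{diagram} $S$ is a set of \emph{nodes}, each labeled by a move, together with \emph{wires}. A wire joins an input of one node, its \emph{later} end, to an output of the same type of another node, its \emph{earlier} end. Each input has at most one wire, and an input without a wire is \emph{free}. We obtain a graph $G[S]$ by taking a copy $K_y$ of the move of each node $y$ and making the identifications prescribed by the wires. The \emph{history diagram} $H_n$ has nodes $0,1,\dots,n$ and one wire for each choice made. Node $0$ carries $K_0=G_0$, with the initial records as outputs. Thus $G[H_n]=G_n$.

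\begin{definition}[Admissibility]
The model is \emph{admissible} if the following conditions hold.
\begin{enumerate}[({A}1)]
\item There are $p_\mu\ge0$ and $\kappa>0$ such that each move $\mu$ occurs $p_\mu t+O(t^{1-\kappa})$ times in the first $t$ steps, and at most $t^{o(1)}$ times if $p_\mu=0$. Call $\mu$ \emph{common} if $p_\mu>0$. Some common move is fertile, and for every type $a$,
\[
\rho_a:=\sum_\mu p_\mu\,\#\{\text{outputs of $\mu$ of type $a$}\}>0\,.
\]
\item For all types $a,b$, possibly equal, there is a \emph{bridge} $B_{ab}$. This is a path-shaped diagram of common moves with two distinct marked free inputs, one of type $a$ at its first node and one of type $b$ at its last node. It may consist of a single node.
\item Call a pair $(a,u)$ with $u\in V(\Gamma_a)$ a \emph{slot}, and define
\[
Q\big((a,u),(a',u')\big)=\frac1{\rho_a}\sum_\mu p_\mu\,\#\{(f,f'):f(u)=f'(u')\}\,,
\]
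where $f$ ranges over the outputs of $\mu$ of type $a$ and $f'$ over its inputs of type $a'$. The spectral radius $\gamma$ of the substochastic matrix $Q$ is less than $1$.
\end{enumerate}
\end{definition}

Condition (A2) cannot be dropped: it fails for random recursive trees, where the diameter and the typical distance have different constants. If the sequence of moves is random, and the records are chosen as above conditionally on it, then Theorem~\ref{thm-main} applies after conditioning. In the following examples (A1) holds almost surely by the Chernoff bound. Samples are taken with replacement, and types that are never sampled are dropped.

\begin{itemize}
\item \emph{Preferential attachment}, $m\ge2$, $\delta>-m$, as defined in \cite{VZ25,DGLZ25}. Start from the first three vertices. Use two one-vertex motifs, one recording the vertices and one recording the heads of the edges sent by $v_3,v_4,\dots$. The $i$-th edge of $v_t$ goes to a uniform vertex, to a uniform recorded head, or to the head of a uniform previous edge of $v_t$, with probabilities proportional to $(m+\delta)(t-1)$, $m(t-3)$ and $i-1$. The last option occurs $O(\log t)$ times up to step $t$. Here $\gamma=m/(2m+\delta)$.
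\item \emph{Copying} \cite{KRR00}. The motif is a star, recording a vertex and its $m\ge2$ out-links. A new vertex samples a prototype. Its $i$-th link copies that of the prototype with probability $\theta<1$, and otherwise goes to the center of another uniform star. An unused prototype is not an input. Here $\gamma=\theta$.
\item \emph{Friends of friends}, a version of \cite{JR07}. The motif is again a star. A new vertex links to $m_1\ge2$ uniform vertices and to a uniform $m_2$-subset of their out-links. Here $\gamma=m_2/(m_1+m_2)$.
\item \emph{Triadic closure.} The motifs are vertices and oriented edges. A new vertex makes a bounded random positive number of draws, at least two with positive probability. With probabilities $\theta_1,\theta_2,\theta_3$, a draw links it to a uniform vertex, to a uniform end of a uniform edge, or to both ends of a uniform edge. The last option is a preferential step followed by a triad step in the sense of \cite{HK02}. Here $\gamma=(\theta_2+2\theta_3)/(2\theta_1+2\theta_2+4\theta_3)$.
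\end{itemize}
In each example a single move serves as a bridge.

For nodes $y,z$ of a diagram $S$, let $d_S(y,z)$ be the minimum distance in $G[S]$ between a vertex of $K_y$ and a vertex of $K_z$. Passing to a subdiagram can only increase distances. Let $D$ bound the diameters of $G_0$ and of all $K_\mu$. Then all vertices belonging to a connected set of $k$ nodes are within distance $kD$ of each other. We fix the bridges $B_{ab}$, each with at most $q$ nodes. A \emph{chain} is a path in a diagram along which the nodes become steadily earlier or steadily later. A node is called fertile if its move is. The constants $c,C>0$ depend only on the model and may change from line to line, and w.h.p.\ means with probability $1-o(1)$.

\section{Growth of the neighborhood size in the local limit}\label{sec-limit}

We first construct the limit $\T$ of the history diagram. It is a random tree-shaped diagram in which every node $y$ has a common move and a time $x_y\in(0,1]$. The root $\rt$ has a uniform time and an independent move with law $(p_\mu)$. Each node, of time $x$ say, is treated once and independently according to two rules.
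\begin{itemize}
\item Each free input, of type $a$ say, is wired to a fresh node with uniform time in $(0,x)$. A given type-$a$ output of a given move $\mu$ is used with probability $p_\mu/\rho_a$.
\item For each output, of type $a$ say, and each type-$a$ input of each move $\mu$, fresh nodes with move $\mu$ are wired to the output through that input. Their times form a Poisson process on $(x,1]$ of intensity $p_\mu\,dx'/(\rho_ax')$.
\end{itemize}
Put $\G=G[\T]$ and $d=d_\T$. To obtain $(\G,o)$, bias the law of $\T$ by the number of new vertices of the root and let $o$ be a uniform one of them.

A \emph{timed path} is a path-shaped diagram $S=(y_0,\dots,y_k)$ of common moves, with times in $(0,1]$ that respect the wires. On timed paths define the measure
\[
\omega(dS)=\prod_{i=0}^k p_{\mu(y_i)}\,dx_{y_i}\ \prod_{i=1}^k\frac1{\rho_{a_i}\max(x_{y_{i-1}},x_{y_i})}\,,
\]
where $\mu(y_i)$ is the move of $y_i$ and $a_i$ is the type of the $i$-th wire. Let $\T_S$ be the tree grown from $S$ by the two rules. Under either rule, a fresh neighbor with move $\mu$, a given port and time $x'$ appears with mean density $p_\mu/(\rho_a\max(x,x'))$. So the Mecke formula and induction on $k$ give, for every measurable $\Psi\ge0$,
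\begin{equation}\label{eq-path}
\E\sum_{y\in\T}\Psi(\T,\rt,y)=\int\E\,\Psi(\T_S,y_0,y_k)\,\omega(dS)\,.
\end{equation}
Note that $\omega$ is invariant under reversal of paths.

\begin{lemma}\label{lem-local}
For each fixed radius, the empirical distribution of the balls of $H_n$, labeled by moves and ports, converges in probability to the law of the corresponding ball around the root of $\T$. Furthermore, $G_n$ converges locally in probability to $(\G,o)$.
\end{lemma}

\begin{proof}
Explore $H_n$ from two independent uniform steps, and give step $t$ the time $t/n$. By (A1), an input of type $a$ at step $t$ chooses among $(\rho_a+o(1))t$ records, and $(p_\mu+o(1))s$ of them come from a given type-$a$ output of $\mu$ in the first $s$ steps. This gives the first rule in the limit. A given output is chosen by the later inputs independently, with probability $(1+o(1))/(\rho_at')$ at step $t'$. This gives the second rule. The number of steps met is tight, all of them have order $n$, and w.h.p.\ none is met twice. Hence the two balls converge to independent copies, and Chebyshev's inequality proves the first claim.

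Tracing a vertex of $\G$ back through fresh earlier nodes moves its slot according to $Q$. By (A3), every vertex is therefore new in exactly one node, almost surely. A node of time $x$ has on average at most $\sum_j(C/x)^j/j!<\infty$ descendants. So each vertex lies in finitely many $K_y$, and each neighborhood of $o$ is determined by a finite ball of $\T$. The second claim follows.
\end{proof}

Call a chain a \emph{lineage} if some vertex belongs to the records carried by all its wires.

\begin{lemma}\label{lem-lineage}
In a tree-shaped diagram $S$ of moves, if $d_S(y,z)\le r$, then the path from $y$ to $z$ is a concatenation of at most $2r+2$ lineages.
\end{lemma}

\begin{proof}
Since $S$ is a tree and inputs and outputs are injective, each $K_w$ embeds in $G[S]$. The nodes and wires containing a vertex $v$ form a subtree $T_v$. Inputs are disjoint, so $T_v$ uses at most one input of each node. Thus a path in $T_v$ consists of at most two lineages. If $v_0,\dots,v_k$ is a path in $G[S]$ from $K_y$ to $K_z$, then consecutive trees $T_{v_i}$ share a node. Their union is connected and contains $y$ and $z$, so it covers the path between them. Each $T_{v_i}$ meets this path in a subpath, and the claim follows.
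\end{proof}

Define
\begin{align*}
\alpha_r&=\E\big[\#\{y\text{ fertile}:d(\rt,y)\le r\};\ \rt\text{ fertile}\big]\,,\\
\beta_r(x)&=\E\big[\#\{y:d(\rt,y)\le r,\ x_y\le x\};\ \rt\text{ fertile}\big]\,.
\end{align*}
Every vertex is new in exactly one node, so
\begin{equation}\label{eq-compare}
c\,\E|\N_r(o)|\le\alpha_r\le C\,\E|\N_{r+2D}(o)|\,.
\end{equation}
Given $x_\rt\le1/2$, the component of the root among the nodes of time at most $1/2$ becomes a copy of $\T$ when all times are doubled. Therefore
\begin{equation}\label{eq-scale}
\alpha_r\le\beta_r(1)\le2\beta_r(1/2)\,.
\end{equation}
The next inequality is the key to the lower bound. Set $C_0=(q+2)D$.

\begin{lemma}\label{lem-bridge}
For all integers $r,s\ge0$,
\[
\sum_{i\ge1}2^i\beta_r(2^{-i})\beta_s(2^{-i})\le C(r+s+1)\,\alpha_{r+s+C_0}\,.
\]
\end{lemma}

\begin{proof}
Fix $x=2^{-i}$. Let $S,S'$ be timed paths that start at fertile nodes and end at nodes $y,y'$ of time at most $x$. Let $a,b$ be the types of the first outputs of $y,y'$. Wire these outputs to the marked inputs of $B_{ab}$, and give the nodes of the bridge times in $(x,2x]$ that respect its wires. This produces a timed path $S''$, consisting of $S$, the bridge, and the reversal of $S'$.

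The measure $\omega(dS'')$ is $\omega(dS)\,\omega(dS')$ times a factor coming from the bridge. If the bridge has $k\le q$ nodes, then their possible times have volume at least $x^k/k!$, and there are $k+1$ additional wires, each of weight at least $c/x$. So this factor integrates to at least $c/x$.

The bridge is attached only to outputs. Hence $\T_{S''}$ contains independent copies of $\T_S$ and $\T_{S'}$ as subdiagrams. If the ends of $S$ are within distance $r$ in the first copy and the ends of $S'$ are within distance $s$ in the second, then the ends of $S''$ are within distance $r+s+C_0$.

It remains to bound how often the same $S''$ is produced. The latest node of the bridge is later than both of its neighbors on $S''$. When the ends of $S''$ are within distance $r+s+C_0$, Lemma~\ref{lem-lineage} shows that $S''$ has at most $2(r+s+C_0)+1$ such nodes. This leaves at most $C(r+s+1)$ positions for the bridge, and its position determines $S$, $S'$ and $i$. Integrate, sum over $i$, and apply \eqref{eq-path} on both sides.
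\end{proof}

\begin{proposition}\label{prop-nu}
The limit \eqref{eq-nu} exists in $[1,\infty]$ and equals $\lim_r\alpha_r^{1/r}$. It is finite if and only if $\gamma<1/2$. For all integers $r,i\ge0$,
\begin{equation}\label{eq-old}
\beta_r(2^{-i})\le C\,2^{-i/2}\sqrt{(r+1)\alpha_{2r+C_0}}\,.
\end{equation}
\end{proposition}

\begin{proof}
The bound \eqref{eq-old} follows from Lemma~\ref{lem-bridge} with $s=r$, and from \eqref{eq-scale} when $i=0$. The same two facts give $\alpha_r\alpha_s\le C(r+s+1)\alpha_{r+s+C_0}$. If some $\alpha_r$ is infinite, the limit is $\infty$. Otherwise $u_r=\log\alpha_{\max(r-C_0,0)}$ satisfies $u_{r+s}\ge u_r+u_s-C\log(r+s)$ for $r,s\ge1$. By \cite{dBE52}, if $u_{r+s}\ge u_r+u_s-\varphi(r+s)$ with $\varphi$ increasing and $\sum_k\varphi(k)/k^2<\infty$, then $u_r/r$ converges in $(-\infty,\infty]$. With \eqref{eq-compare}, this proves the first assertion.

Consider a lineage that starts in slot $(a,u)$ of an input at time $x$ and ends at an earlier node of time $x'$. Sum its $\omega$-weight over the number $j$ of wires, over the moves and ports, and over the intermediate times. The resulting density in $x'$ is
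\begin{equation}\label{eq-lineage}
\frac1x\sum_{j\ge1}(Q^{j-1}\one)(a,u)\,\frac{(\log(x/x'))^{j-1}}{(j-1)!}=\frac1x\big(e^{Q\log(x/x')}\one\big)(a,u)\,.
\end{equation}

Suppose $\gamma<1/2$, and fix $\theta\in(\gamma,1/2)$. By \eqref{eq-lineage}, lineages between the times $x$ and $x'$, in either direction, have total density at most
\[
k(x,x')=C\max(x,x')^{\theta-1}\min(x,x')^{-\theta}\,.
\]
Direct integration gives $\int_0^1k(x,x')\,x'^{-1/2}dx'\le Cx^{-1/2}$. Since $1\le x^{-1/2}$, the timed paths made of $\ell$ lineages have $\omega$-measure at most $2C^\ell$. Lemma~\ref{lem-lineage} and \eqref{eq-path} now give $\alpha_r\le C^{r+1}$.

Suppose $\gamma\ge1/2$. Choose a slot $(a,u)$ at which a nonnegative eigenvector of $Q$ for the eigenvalue $\gamma$ is largest. Then $(e^{sQ}\one)(a,u)\ge e^{\gamma s}$ for $s\ge0$, so \eqref{eq-lineage} is at least $x'^{-1/2}$. Consider the timed paths that start at a fertile node of time at most $1/2$, pass from its first output through a bridge with times in $(1/2,1]$ to a marked input of type $a$, and then follow the lineage of slot $(a,u)$. Their ends are within distance $qD$. Hence $\beta_{qD}(x)\ge c\sqrt x$ for $x\le1/2$. The series in Lemma~\ref{lem-bridge} then diverges, and so $\alpha_{2qD+C_0}=\infty$.
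\end{proof}

We close this section with a formula for $\nu$ that involves no times. It is not needed for Theorem~\ref{thm-main}.

\begin{proposition}\label{prop-formula}
Suppose that all motifs are complete graphs. Give a path-shaped diagram $S=(y_0,\dots,y_k)$ of common moves the weight $w(S)=\prod_{i=0}^kp_{\mu(y_i)}\prod_{i=1}^k(2/\rho_{a_i})$. Let $W_r$ be the total weight of those $S$ with fertile ends and $d_S(y_0,y_k)\le r$. Then $\nu=\lim_rW_r^{1/r}$.
\end{proposition}

\begin{proof}
The rest of $\T_S$ is attached to $G[S]$ along cliques, so it does not shorten distances in $G[S]$. Substituting $\xi_i=\log(1/x_{y_i})$ shows that the $\omega$-measure of all timings of $S$ is
\begin{equation}\label{eq-walk}
w(S)\int_0^\infty\E_{\xi_0}\big[e^{-(\xi_0+\xi_k)/2};\ \xi_i\ge0\text{ for all }i\big]\,d\xi_0\,.
\end{equation}
Here the increments of $(\xi_i)$ are independent exponentials of mean $2$, with signs given by the directions of the wires. Hence $\alpha_r\le2W_r$.

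Conversely, take a finite family of the paths counted by $W_r$, closed under reversal and of total weight $W$. Fix a fertile common move $\mu_*$ whose first output has type $a_*$. Extend each path at each end, from a first output of type $a$, by the bridge $B_{aa_*}$ followed by a $\mu_*$-node attached at its first output. The resulting \emph{blocks} form a family closed under reversal, of total weight at least $cW$.

Concatenate $j$ independent blocks, chosen proportionally to their weights, by identifying end nodes. The ends of the concatenation are within distance $j(r+C)$. The increments of $\xi$ over the blocks are i.i.d.\ and symmetric, and the maximal displacement within a block has finite variance. So, with probability tending to $1$ as $j\to\infty$, the walk stays within $j^{2/3}$ of its starting point. Restricting \eqref{eq-walk} to $\xi_0\in[j^{2/3},j^{2/3}+1]$, we obtain total measure at least $(cW)^je^{-O(j^{2/3})}$.

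Each junction is earlier than both of its neighbors. By Lemma~\ref{lem-lineage}, a given path therefore arises at most $\binom{2j(r+C)+1}{j-1}\le(C'(r+1))^j$ times. Letting $j\to\infty$ gives $\nu^{r+C}\ge cW/(r+1)$. Thus $\alpha_r/2\le W_r\le C(r+1)\nu^{r+C}$.
\end{proof}

\begin{remark}
For preferential attachment with $\delta>0$, group the wires according to the vertices of the path in the tree $\G$. A passage from an edge back to the birth of its head has weight $A=\sum_j(2\gamma)^j\,2(1-\gamma)=2(m+\delta)/\delta$. A passage between two edges with the same head has weight $B=mA^2+(1-2\gamma)^{-2}-1$. A vertex entered through an out-edge has $m-1$ other out-edges. So $\nu$ is the top eigenvalue $mA+\sqrt{(m-1)B}$ of the transfer matrix $\big(\begin{smallmatrix}mA&B\\m-1&mA\end{smallmatrix}\big)$, which is \eqref{eq-nu-pa}.
\end{remark}

\section{Separation of two typical neighborhoods}\label{sec-lower}

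From now on, set $L=\sqrt{\log n}$ and $n_0=\lfloor ne^{-L}\rfloor$. We begin with a standard count of chains; compare \cite{Meh17}.

\begin{lemma}\label{lem-chain}
W.h.p., every chain in $H_n$ has at most $C\log n$ wires, and every chain whose nodes all exceed $n_0$ has at most $\lceil3\log n/\log\log n\rceil$ wires.
\end{lemma}

\begin{proof}
Step $t$ is wired to a given earlier step with probability at most $C/t$, and different steps choose independently. So the expected number of chains with $j$ wires and all nodes in an interval $I$ is at most $(n+1)\big(C\sum_{t\in I,\,t\ge1}1/t\big)^j/j!$. For $I=[0,n]$ this is $o(1)$ when $j$ is a large multiple of $\log n$. For $I=(n_0,n]$ the sum is at most $L+1$, and for $j=\lceil3\log n/\log\log n\rceil$ the bound is $n^{-1/2+o(1)}$.
\end{proof}

The goal of this section is the following lower bound.

\begin{proposition}\label{prop-lower}
Let $\nu<\nu'<\infty$ and $r=\lfloor\frac12\log_{\nu'}n\rfloor$. Then w.h.p.\ $\dist_{G_n}(u_n,v_n)>2r$.
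\end{proposition}

By Proposition~\ref{prop-nu}, we can fix $\varepsilon>0$ such that for large $n$,
\begin{equation}\label{eq-eps}
\beta_{r+D}(2^{-i})\le2^{-i/2}n^{1/2-4\varepsilon}\qquad\text{for all }i\ge0\,.
\end{equation}
Let $H'$ be obtained from $H_n$ by deleting each wire independently with probability $\eta=(\log n)^{-3}$. This thinning will absorb the error terms in (A1). Let $F$ consist of the steps $t\le n^\varepsilon$ and the steps whose move is not common. By (A1), $|F|=O(n^\varepsilon)$.

We explore $H'$ from two independent uniform steps $\sigma,\sigma'\in\{1,\dots,n\}$. The discovered part is a forest $\mathcal F$ with two trees, rooted at $\sigma$ and $\sigma'$. As long as there is an unprocessed node of $\mathcal F$ within $d_{\mathcal F}$-distance $r$ of its root, we \emph{process} one such node $t$. This means that we reveal all wires of $H'$ at $t$, and add the new wires and their other ends to $\mathcal F$. The exploration stops and \emph{fails} as soon as one of the following occurs.
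\begin{enumerate}[({F}1)]
\item The roots coincide or meet $F$; or a new wire leads to $F$ or to a discovered node; or two new wires lead to the same node. In this case no new node is added.
\item A discovered node is more than $(\log n)^3$ wires away from its root.
\item The potential $\Phi=\sum_{t\in\mathcal F}t^{-1/2}$ exceeds $n^{-2\varepsilon}$.
\end{enumerate}

Given the past of the exploration, the inputs whose outcomes are not yet known are independent, and each is conditioned only to avoid the outputs of processed nodes. Before failure we have $\Phi\le1$, so at most $\sqrt t$ discovered nodes are smaller than $t$. Hence such an input, of type $a$ and at a step $t>n^\varepsilon$, is wired in $H'$ to a given output with conditional probability at most
\begin{equation}\label{eq-cond}
\frac{1-\eta}{\rho_at-O(t^{1-\kappa})-O(\sqrt t)}\le\frac{1-\eta/2}{\rho_at}\,.
\end{equation}

\begin{lemma}\label{lem-coupling}
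The exploration can be coupled with two independent copies of $\T$, each conditioned on $x_\rt\le1/2$, so that w.h.p.\ the two trees of $\mathcal F$ embed into these copies as rooted diagrams. Each discovered step $t$ is mapped to a node of time $(1+o(1))t/(2n)$, uniformly in $t$.
\end{lemma}

\begin{proof}
By (A1), the roots can be coupled so that w.h.p.\ their moves agree and their times satisfy the claim. Put $h=(\log n)^{-4}$. Suppose that we process a step $t$ whose image has time $x=(1+o(1))t/(2n)$. For $k\in\mathbb Z$ let
\[
I_k=\big(t(1+h)^k,\,t(1+h)^{k+1}\big]\,,\qquad J_k=(x/t)\,I_k\,.
\]
Only the intervals $I_k$ that meet $(n^\varepsilon,n]$ matter. For these, $J_k\subset(0,1]$, and by (A1) at most $(1+h)p_\mu|I_k|$ steps in $I_k$ have a given common move $\mu$.

Consider an unrevealed input of $t$, of type $a$. Fix $k<0$ and a type-$a$ output of a common move $\mu$. By \eqref{eq-cond}, the input is wired to this output of some $\mu$-step in $I_k$ with probability at most
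\[
(1+h)\,p_\mu|I_k|\,\frac{1-\eta/2}{\rho_at}\le\frac{p_\mu|J_k|}{\rho_ax}\,.
\]
The right side is the probability of the corresponding event in $\T$, with $J_k$ in place of $I_k$. For different $k$, $\mu$ and outputs these events are disjoint. So we can couple the two choices such that each event in $H'$ implies its counterpart in $\T$.

Next consider an unrevealed input of type $a$ at a step $t'>t$. The indicators that it is wired to the various type-$a$ outputs of $t$ are jointly dominated by independent Poisson variables of mean $\lambda=(1-\eta/3)/(\rho_at')$. Indeed, the probability that a specified one of these variables is the only nonzero one is at least $\lambda e^{-C\lambda}$, which exceeds the bound \eqref{eq-cond}. Fix an output of $t$, an input of a common move $\mu$ of the same type, and $k\ge0$. The means of the variables with $t'\in I_k$ add up to at most
\[
(1-\eta/3)(1+h)\,\frac{p_\mu}{\rho_a}\,h\le\frac{p_\mu}{\rho_a}\log(1+h)\,,
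\]
because $h=o(\eta)$. The right side is the mean of the corresponding Poisson count in $J_k$.

All these choices are conditionally independent. We may therefore generate the fresh neighbors of the image of $t$ with their correct law, in such a way that the newly discovered steps map injectively to them, with $I_k$ corresponding to $J_k$. Along each wire, the ratio of time to step number changes by a factor of at most $1+h$. By (F2), the accumulated factor is $1+o(1)$, which maintains the induction hypothesis. When the exploration ends, we complete the two copies of $\T$ independently.
\end{proof}

\begin{lemma}\label{lem-no-failure}
The probability that $\sigma,\sigma'$ are both fertile and the exploration fails is $o(1)$.
\end{lemma}

\begin{proof}
W.h.p.\ the roots are distinct and lie outside $F$. When $t$ is processed, \eqref{eq-cond} shows that a new wire leads to a given step $s$ with conditional probability at most $C/\max(s,t)$. Two new wires lead to $s$ with conditional probability at most $C/\max(s,t)^2$. Using $\max(s,t)\ge\sqrt{st}$ for discovered $s$, we see that (F1) occurs at this stage with conditional probability at most
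\[
C\big(t^{-1/2}\Phi+|F|/t+1/t\big)\le Ct^{-1/2}(|F|+1)\,.
\]
By (F3), the sum of $t^{-1/2}$ over the processed nodes is at most $n^{-2\varepsilon}$. So (F1) occurs during processing with probability $O(n^{-\varepsilon})$.

By Lemma~\ref{lem-lineage}, a processed node is joined to its root by at most $2r+2$ chains. On the event of Lemma~\ref{lem-chain}, it is thus $O((\log n)^2)$ wires away from its root, and (F2) does not occur.

For (F3), use Lemma~\ref{lem-coupling}. The image $y$ of a discovered step $t$ satisfies $d(\rt,y)\le r+D$ and $1/n\le x_y\le t/n$. Hence $\Phi$ is at most the sum, over the two copies of $\T$, of
\[
Z=n^{-1/2}\sum_{y:\ d(\rt,y)\le r+D,\ x_y\ge1/n}x_y^{-1/2}\,.
\]
A dyadic decomposition and \eqref{eq-eps} give
\[
\E[Z;\ \rt\text{ fertile}]\le n^{-1/2}\sum_{0\le i\le\log_2n}2^{(i+1)/2}\beta_{r+D}(2^{-i})\le Cn^{-4\varepsilon}\log n\,.
\]
Conditioning on $x_\rt\le1/2$ costs a factor $2$. Markov's inequality completes the proof.
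\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Suppose that the exploration ends without failure. A path of length at most $r$ from $K_\sigma$ in $G[H']$ lifts to a sequence of edges of the graphs $K_t$ and crossings of wires. By induction along this sequence, every node that it visits lies in the tree of $\sigma$ and has been processed. The same holds for $\sigma'$, and the two trees are disjoint. Considering the midpoint of a shortest path, we get $d_{H'}(\sigma,\sigma')>2r$. By Lemma~\ref{lem-no-failure},
\begin{equation}\label{eq-thinned}
\Pb\big[\sigma,\sigma'\text{ fertile},\ d_{H'}(\sigma,\sigma')\le2r\big]=o(1)\,.
\end{equation}

Now suppose that $d_{H_n}(\sigma,\sigma')\le2r$ and that the event of Lemma~\ref{lem-chain} holds. Choose a shortest path, and for each of its edges choose a node containing that edge. Trace both ends of each edge, as well as the two terminal vertices in $K_\sigma$ and $K_{\sigma'}$, back to the nodes where they were created. This uses at most $4r+2$ chains, hence $O((\log n)^2)$ wires. If none of these wires is deleted, the path is also present in $G[H']$, and this has conditional probability $1-o(1)$. So \eqref{eq-thinned} holds with $H_n$ in place of $H'$.

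Finally, $G_n$ has $\Theta(n)$ vertices, and their number is deterministic. W.h.p.\ $u_n,v_n\notin V(G_0)$, and they are created by any given pair of fertile steps with probability $O(n^{-2})$. The proposition follows.
\end{proof}

\section{Uniform growth of neighborhoods by sprinkling}\label{sec-upper}

Let $n_1=\lfloor n/2\rfloor$, and let $X_a$ be the set of outputs of type $a$ of the nodes $0,\dots,n_1$. This set is deterministic and has size $(\rho_a/2+o(1))n$. For two records or vertex sets, write $\bar d$ for the \emph{maximum} distance in $G_n$ between a vertex of one and a vertex of the other. It satisfies the triangle inequality. We first extract shortcuts from the second half of the process.

\begin{lemma}\label{lem-shortcuts}
There is $c_1>0$ with the following property. On an event of probability $1-o(1)$, one can define, for all types $a,b$ and each $k\in\{1,2,3\}$, a list $\mathcal S^k_{ab}$ of $M=\lfloor c_1n\rfloor$ pairs $(x,y)\in X_a\times X_b$ with $\bar d(x,y)\le qD$. Conditionally on this event and on $H_{n_1}$, all entries of all pairs are independent and uniform.
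\end{lemma}

\begin{proof}
The choices of the steps after $n_1$ are independent of $H_{n_1}$. Split $(n_1,n]$ into a bounded number of intervals of equal length, and assign one to each node of each of three copies of each bridge. Do this in an order that respects the wires of the bridges.

Fix one copy $(z_1,\dots,z_j)$. Let $V_i$ be the set of steps in the interval of $z_i$ that have the move of $z_i$. By (A1), $|V_i|=\Omega(n)$. We claim that w.h.p.\ there are $\Omega(n)$ disjoint copies of $(z_1,\dots,z_i)$ in $H_n$, with nodes in $V_1,\dots,V_i$, and that these can be found by revealing only inputs that correspond to wires of the bridge.

This is clear for $i=1$. Given the copies for $i$, let $E\subset V_i$ be the set of their last nodes. The wire between $z_i$ and $z_{i+1}$ uses an input of one of these two nodes. Accordingly, regard the corresponding inputs in one of the sets $E,V_{i+1}$ as balls, and the corresponding outputs in the other set as bins. There are $\Omega(n)$ independent balls and $\Omega(n)$ bins, and a given ball lands in a given bin with probability $\Omega(1/n)$. By the bounded differences inequality, w.h.p.\ $\Omega(n)$ bins are occupied. Choosing one ball in each occupied bin proves the claim for $i+1$.

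The marked inputs of the resulting bridges are still unrevealed. Reveal only whether each of them is wired to a step at most $n_1$. Independently for each bridge, both are so wired with probability at least $1/5$, and then they are independent and uniform in $X_a$ and $X_b$. Keep the first $M$ such bridges.
\end{proof}

\begin{lemma}\label{lem-seeds}
W.h.p., for every step $s\le n_0$ there are a type $a(s)$ and a set $Y_s\subset X_{a(s)}$, determined by $H_{n_1}$, such that $|Y_s|\ge(\log n)^{1.3}$ and $\bar d(K_s,y)=O((\log n)^{0.9})$ for all $y\in Y_s$.
\end{lemma}

\begin{proof}
Condition on $H_{n_0}$. This diagram is connected, so $s$ lies in a connected set of $\ell=\lceil(\log n)^{0.9}\rceil$ nodes. These nodes have at least $\ell/|\mathcal A|$ outputs of some single type. By (A2), some common move $\mu$ has an input of this type. Each $\mu$-step $t\in(n_0,n_1]$ wires that input to one of these outputs independently, with probability at least $c\ell/t$. By (A1), the expected number of such steps is at least $c\ell L\ge c(\log n)^{1.4}$. By the Chernoff bound, there are at least $(\log n)^{1.3}$ of them with probability $1-n^{-\omega(1)}$. Let $Y_s$ consist of their first outputs, and take a union bound over $s$.
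\end{proof}

The next lemma is the only place where $\nu$ enters the upper bound.

\begin{lemma}\label{lem-relation}
Let $1<\nu'<\nu$ and $A>0$. There are constants $r,\Delta$ such that w.h.p.\ the following holds. There are types $a,b$ and a set $\mathcal R\subset X_b\times X_a$, determined by $H_{n_1}$, with $|\mathcal R|\ge A\nu'^{\,r}n$ and $\bar d(y,x)\le r+2D$ for all $(y,x)\in\mathcal R$. Each record occurs at most $\Delta$ times in each coordinate of $\mathcal R$.
\end{lemma}

\begin{proof}
Choose $r$ with $\alpha_r>3|\mathcal A|^2A\nu'^{\,r}$. Call a pair of nodes $(y,z)$ in a diagram \emph{good} if $z$ lies in the ball $S$ of radius $\Lambda$ around $y$, if $d_S(y,z)\le r$, and if the balls of radius $\Lambda$ around $y$ and around $z$ both have at most $\Delta$ nodes. By monotone convergence, we can choose $\Lambda$ and then $\Delta$ so that the expected number of good pairs $(\rt,z)$ in $\T$ exceeds $3|\mathcal A|^2A\nu'^{\,r}$. This number is a bounded function of the ball of radius $2\Lambda$. By Lemma~\ref{lem-local}, w.h.p.\ $H_{n_1}$ has at least $|\mathcal A|^2A\nu'^{\,r}n$ good pairs. Replace each node by its first output, and keep the most frequent pair of types.
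\end{proof}

\begin{proposition}\label{prop-upper}
If $1<\nu'<\nu$, then w.h.p.\ $\bar d(K_s,K_{s'})\le(1+o(1))\log_{\nu'}n$ for all $s,s'\le n_0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-relation}, and put $g=\nu'^{\,r+C_0}>1$. Since $M$ and $|X_a|$ have order $n$, with constants that do not depend on $r$, we can choose $A$ so large that
\begin{equation}\label{eq-lambda}
\frac{M\,|\mathcal R|}{|X_a||X_b|}\ge12g\,.
\end{equation}
Condition on $H_{n_1}$ and on the events of Lemmas~\ref{lem-shortcuts}--\ref{lem-relation}. In the rest of the proof, implied constants may depend on $r$ and $\Delta$. Write $\mathcal S^2_{ab}=((x_i,y_i))_{i\le M}$. Let $\mathcal E$ be the event that no record occurs more than $\log n$ times among the $x_i$. It has probability $1-o(1)$.

Fix $s\le n_0$, and put $k=\lceil(\log n)^{1.2}\rceil$. With probability $1-n^{-\omega(1)}$, at least $2k$ pairs of $\mathcal S^1_{a(s)a}$ have their first entry in $Y_s$. Among the second entries of the first $2k$ such pairs, fewer than $k$ are distinct with probability at most $4^k(2k/|X_a|)^k=n^{-\omega(1)}$. This gives a set $U_0\subset X_a$ of size $k$, all of whose elements are within $\bar d$-distance $o(\log n)$ of $K_s$.

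We now construct disjoint sets $U_0,U_1,\dots\subset X_a$ with $|U_{j+1}|=\lceil g|U_j|\rceil$, stopping at the first set of size at least $\sqrt n\log n$. Their total size is $O(\sqrt n\log n)$. Given $U_j$, we proceed in two stages.

First, reveal the indices $i$ with $x_i\in U_j$. We abandon the construction if more than $M/2$ indices were found in earlier rounds, which is impossible on $\mathcal E$ for large $n$. For the remaining indices, the $x_i$ are independent and uniform outside $U_0\cup\dots\cup U_{j-1}$. By the Chernoff bound, we find at least $M|U_j|/(3|X_a|)$ indices with probability $1-e^{-\Omega(|U_j|)}$. Keep $\lceil M|U_j|/(3|X_a|)\rceil$ of them.

Second, reveal the corresponding $y_i$ one at a time. Each time, collect the records $x$ with $(y_i,x)\in\mathcal R$ that lie neither in $U_0\cup\dots\cup U_j$ nor among those already collected. The number collected lies in $[0,\Delta]$, and its conditional mean is at least
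\[
\frac{|\mathcal R|-\Delta\cdot O(\sqrt n\log n)}{|X_b|}\ge\frac{2|\mathcal R|}{3|X_b|}\,.
\]
By Azuma's inequality and \eqref{eq-lambda}, with probability $1-e^{-\Omega(|U_j|)}$ we collect at least
\[
\frac{M|U_j|}{3|X_a|}\cdot\frac{|\mathcal R|}{2|X_b|}\ge2g|U_j|
\]
records. Choose $U_{j+1}$ among them.

Every element of $U_{j+1}$ is within $\bar d$-distance $qD+r+2D=r+C_0$ of an element of $U_j$. The number of rounds is at most $(\frac12+o(1))\log n/\log g$, and each round fails on $\mathcal E$ with probability $n^{-\omega(1)}$. A union bound shows that w.h.p.\ every $s\le n_0$ has a set $U^s\subset X_a$ of size at least $\sqrt n\log n$, all of whose elements are within $\bar d$-distance $(\frac12+o(1))\log_{\nu'}n$ of $K_s$.

The sets $U^s$ are independent of $\mathcal S^3_{aa}$. For given $s,s'$, no pair of this list lies in $U^s\times U^{s'}$ with probability at most
\[
\big(1-n(\log n)^2/|X_a|^2\big)^M=e^{-\Omega((\log n)^2)}\,.
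\]
A union bound over $s,s'$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Local convergence is Lemma~\ref{lem-local}. The existence of $\nu\in[1,\infty]$ and the criterion for its finiteness are in Proposition~\ref{prop-nu}.

Following first inputs from any step leads to node $0$, so Lemma~\ref{lem-chain} gives $\diam(G_n)\le C\log n$ w.h.p. If $\nu=1$, this would contradict Proposition~\ref{prop-lower} with $\nu'$ close to $1$. Hence $\nu>1$.

Every vertex of $G_n$ lies in some $K_t$. Follow first inputs from $t$ until a step $s\le n_0$ is reached. By Lemma~\ref{lem-chain}, w.h.p.\ this takes $O(\log n/\log\log n)$ wires, simultaneously for all $t$. Proposition~\ref{prop-upper} therefore shows that, for every $\nu'\in(1,\nu)$, w.h.p.
\[
\dist_{G_n}(u_n,v_n)\le\diam(G_n)\le(1+o(1))\log_{\nu'}n\,.
\]
If $\nu=\infty$, let $\nu'\to\infty$. If $\nu<\infty$, Proposition~\ref{prop-lower} also gives $\dist_{G_n}(u_n,v_n)\ge\log_{\nu''}n-2$ w.h.p.\ for every $\nu''>\nu$. Letting $\nu'\uparrow\nu$ and $\nu''\downarrow\nu$ proves both limits.
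\end{proof}

\small
\begin{thebibliography}{DGLZ25}

\bibitem[BA99]{BA99} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. \emph{Science} 286, 1999.

\bibitem[BBCS14]{BBCS14} N. Berger, C. Borgs, J. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42, 2014.

\bibitem[BJR07]{BJR07} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31, 2007.

\bibitem[BR04]{BR04} B. Bollob\'as and O. Riordan. The diameter of a scale-free random graph. \emph{Combinatorica} 24, 2004.

\bibitem[CGH19]{CGH19} F. Caravenna, A. Garavaglia and R. van der Hofstad. Diameter in ultra-small scale-free random graphs. \emph{Random Structures Algorithms} 54, 2019.

\bibitem[dBE52]{dBE52} N. G. de Bruijn and P. Erd\H{o}s. Some linear and some quadratic recursion formulas II. \emph{Indag. Math.} 14, 1952.

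\bibitem[DGLZ25]{DGLZ25} H. Du, S. Gong, Z. Li and H. Zhu. Asymptotic diameter of preferential attachment model. arXiv preprint, 2025.

\bibitem[DH19]{DH19} C. Desmarais and C. Holmgren. Normal limit laws for vertex degrees in randomly grown hooking networks and bipolar networks. arXiv:1910.13881.

\bibitem[DHH10]{DHH10} S. Dommers, R. van der Hofstad and G. Hooghiemstra. Diameters in preferential attachment models. \emph{J. Stat. Phys.} 139, 2010.

\bibitem[DMM12]{DMM12} S. Dereich, C. M\"onch and P. M\"orters. Typical distances in ultrasmall random networks. \emph{Adv. in Appl. Probab.} 44, 2012.

\bibitem[FR07]{FR07} D. Fernholz and V. Ramachandran. The diameter of sparse random graphs. \emph{Random Structures Algorithms} 31, 2007.

\bibitem[HHM05]{HHM05} R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem. Distances in random graphs with finite variance degrees. \emph{Random Structures Algorithms} 27, 2005.

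\bibitem[HHR23]{HHR23} R. S. Hazra, R. van der Hofstad and R. Ray. Percolation on preferential attachment models. arXiv preprint, 2023.

\bibitem[HK02]{HK02} P. Holme and B. J. Kim. Growing scale-free networks with tunable clustering. \emph{Phys. Rev. E} 65, 2002.

\bibitem[JR07]{JR07} M. O. Jackson and B. W. Rogers. Meeting strangers and friends of friends: how random are social networks? \emph{Amer. Econ. Rev.} 97, 2007.

\bibitem[KRR+00]{KRR00} R. Kumar, P. Raghavan, S. Rajagopalan, D. Sivakumar, A. Tomkins and E. Upfal. Stochastic models for the web graph. \emph{Proc. 41st FOCS}, 2000.

\bibitem[Meh17]{Meh17} A. Mehrabian. Justifying the small-world phenomenon via random recursive trees. \emph{Random Structures Algorithms} 50, 2017.

\bibitem[Pit94]{Pit94} B. Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5, 1994.

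\bibitem[S\'en20]{Sen20} D. S\'enizergues. Growing random graphs with a preferential attachment structure. arXiv:2002.09999.

\bibitem[VZ25]{VZ25} R. van der Hofstad and H. Zhu. Logarithmic typical distances in preferential attachment models. arXiv:2502.07961.

\end{thebibliography}

\end{document}
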